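\documentclass[12pt,leqno]{amsart}
\usepackage{a4,enumerate,amssymb}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\op}{{\mathsf{op}}}
\newcommand{\s}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\matr}[1]{\mathbb{M}_{#1}}
\newcommand{\ovl}{\overline}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\sblk}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\Symm}{Sym}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Stable subalgebras from three squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

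\begin{document}

\begin{abstract}
An algebra with involution of capacity four contains a biquadratic \'etale
algebra of symmetric elements. In the symplectic case, each such subalgebra lies
in a triquadratic \'etale algebra stable under the involution. These theorems of
Becher, Grenier-Boley and Tignol, which imply Rowen's theorem on algebras of
degree eight and exponent two, are proved here by linear algebra and Zariski
density, over any field. The three generators are squares of the form
$(w-\s(w))^2$, $x^2$ and $(xy)^2$.

\medskip\noindent
\textsc{Classification (MSC 2020):} 16K20, 16W10
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the main results of Becher, Grenier-Boley and Tignol
\cite[Theorems~7.4 and~7.6]{BGBT}, with no restriction on the base field $F$ or
on the index of the algebra. They concern an orthogonal or unitary involution
$\s$ on an algebra of degree~$4$, or a symplectic involution $\s$ on an algebra
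of degree~$8$. In all three cases there is a neat biquadratic subalgebra of
symmetric elements (Theorem~\ref{T:bi}). In the symplectic case, every such
subalgebra extends to a $\s$-stable triquadratic \'etale subalgebra
(Theorem~\ref{T:tri}). The theorems of Albert and Rowen on algebras of exponent
two follow (Corollary~\ref{C:AR}).

In Section~\ref{S:mat} we write the algebra, over an algebraic closure of $F$,
as an algebra of $4\times4$ matrices, and we state a density lemma for returning
to $F$. In Section~\ref{S:quad} we find an element $w$ of degree two by solving
linear equations. After a generic conjugation of $w$, the element
$(w-\s(w))^2$ generates a quadratic \'etale algebra $K$ of symmetric elements
(Proposition~\ref{P:quad}). In Section~\ref{S:four} we adjoin $x^2$, for a
generic symmetric $x$ inducing the nontrivial automorphism of $K$, and get a
biquadratic algebra $L$. The last generator is $(xy)^2$, for generic symmetric
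elements $x$ and $y$ inducing two generating automorphisms of $L$. It is
quadratic over $F$ because the trace and the determinant of a product of
$2\times 2$ matrices do not change when the factors are permuted cyclically.
Finite fields need a few separate lines, but characteristic two does not.

Corollary~\ref{C:AR} is due to Albert \cite[Chapter~XI, Theorem~9]{Albert} in
degree~$4$ and to Rowen \cite{Rowen78,Rowen84} in degree~$8$; see also
\cite[Theorem~5.6.10]{Jac}. Garibaldi, Parimala and Tignol
\cite[Lemma~6.1]{GPT} used it to treat a prescribed symplectic involution on a
division algebra in characteristic different from two. The proof of the general
case in \cite{BGBT} first develops a theory of neat subalgebras. It then uses
the splitting of $2$-primary Brauer classes by towers of quadratic extensions
(\cite{Becher}, or Merkurjev's theorem), Springer's result on cubic forms, an
extra argument for inseparable extensions, and a version of the Albert--Draxl
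theorem for corestrictions \cite{Transfer}. None of these is used below, and
neither is Corollary~\ref{C:AR}. The auxiliary results of \cite{BGBT} in
arbitrary capacity are not needed and are not reproved.

Several ideas are borrowed. Lemma~\ref{L:w} is a variant of Haile's
construction \cite{Haile} of an element $a$ such that $a$ and $a^{-1}$ have
trace zero, phrased in the manner of Brauer's method for diagonalising forms
\cite{Brauer}. The use of the Pfaffian in degree~$8$ goes back to Rowen. The
square of a difference is a classical tool for studying a pair of idempotents.
The passage from $K$ to $K[x^2]$ is that of \cite[\S6]{BGBT}, and the spaces
from which $x$ and $y$ are taken also serve in \cite{Pfister}. The
simplification comes from the use of $(w-\s(w))^2$ to reach the prescribed
involution and of $(xy)^2$ to avoid corestrictions. We did not have the texts of
\cite{Rowen78,Rowen84,Jac} at hand, and we claim no priority over them for
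individual formulas.

\section{Matrices}\label{S:mat}

This section fixes the notation and collects the linear algebra that we need.
Standard facts on involutions are taken from \cite[\S2]{BOI}.

\medskip
Let $F$ be a field and $\Om$ an algebraic closure of $F$. For an $F$-vector
space $V$ we write $V_\Om=V\otimes_F\Om$. \emph{Biquadratic} and
\emph{triquadratic} algebras are tensor products of two and of three quadratic
\'etale $F$-algebras. Throughout, $(A,\s)$ is an $F$-algebra with involution of
\emph{capacity four}. This means that one of the following holds.
\begin{enumerate}[$(a)$]
\item $A$ is central simple of degree $4$ over $F$ and $\s$ is orthogonal.
\item $\s$ is unitary. Either $A$ is central simple of degree $4$ over a
separable quadratic extension of $F$, on which $\s$ induces the nontrivial
$F$-automorphism, or $A=A_0\times A_0^\op$ with $A_0$ central simple of
degree~$4$ over $F$ and $\s$ exchanges the factors.
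\item $A$ is central simple of degree $8$ over $F$ and $\s$ is symplectic.
\end{enumerate}
We write $\Symm(\s)$ for the space of elements fixed by $\s$. As in
\cite{BGBT}, an \'etale subalgebra $L\subseteq\Symm(\s)$ is \emph{neat} if $A$
is a free left $L$-module and $\s|_{eAe}$ has the type of $\s$ for all nonzero
idempotents $e\in L$.

Call $A$ \emph{split} if its simple components are matrix algebras over their
centres. This holds when $F$ is finite or algebraically closed. If $A$ is split
and simple, then it is the endomorphism algebra of a vector space $V$, and $\s$
is adjoint to a nondegenerate form on $V$. The form is symmetric and
non-alternating in case~$(a)$, hermitian in case~$(b)$, and alternating in
case~$(c)$. If $A$ is split and not simple, then $A_0=\End_F(V)$ with
$\dim V=4$.

\begin{lem}\label{L:split}
If $A$ is split, then $\Symm(\s)$ contains a subalgebra isomorphic to $F^4$.
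\end{lem}
\begin{proof}
If $A$ is simple, then $V$ is an orthogonal sum of four lines, or of four planes
in case~$(c)$, and we take the span of the four projections. Otherwise we take
the pairs $(a,a^\op)$ with $a$ diagonal in a fixed basis of $V$.
\end{proof}

In the cases $(a)$, $(b)$, $(c)$, respectively, let
\[
H=\Om,\qquad H=\Om\times\Om,\qquad H=\matr2(\Om),
\]
and let $h\mapsto\ovl h$ be the identity, the exchange of the factors, or the
map $h\mapsto\tr(h)-h$. In each case $h\ovl h=\ovl hh\in\Om$. For a matrix $x$
over $H$ let $x^*$ be its conjugate transpose. A \emph{frame} is an isomorphism
of $\Om$-algebras with involution $(A_\Om,\s_\Om)\simeq(\matr4(H),*)$. Once a
frame is chosen, we treat it as an identification.

\begin{lem}\label{L:frame}
Let $e_1,\dots,e_4\in A_\Om$ be nonzero, pairwise orthogonal, symmetric
idempotents with sum $1$. In a suitable frame, $e_i$ is the $i$-th diagonal
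matrix unit for $i=1,\dots,4$.
\end{lem}
\begin{proof}
In the cases $(a)$ and $(c)$ we have $A_\Om=\End_\Om(V)$, and $V$ is the
orthogonal sum of the four nonzero nondegenerate subspaces $e_iV$. In case~$(a)$
these are lines, and we choose a vector of length $1$ in each. In case~$(c)$
they have even dimension, so they are planes, and we choose a symplectic basis
in each. In the resulting basis of $V$ the adjoint involution is $*$.

In case~$(b)$ we have $A_\Om=\End_\Om(V)\times\End_\Om(V)^\op$ and
$e_i=(\varepsilon_i,\varepsilon_i^\op)$, where $V$ is the direct sum of the four
lines $\varepsilon_iV$. Choose a basis vector in each line and map $(x,y^\op)$
to $(x,y^{\mathsf t})\in\matr4(\Om)\times\matr4(\Om)=\matr4(H)$.
\end{proof}

In particular frames exist, by Lemma~\ref{L:split} applied over $\Om$.

\begin{cor}\label{C:neat}
Every \'etale subalgebra $L\subseteq\Symm(\s)$ of dimension $4$ is neat.
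\end{cor}
\begin{proof}
Apply Lemma~\ref{L:frame} to the primitive idempotents of $L_\Om$. A nonzero
idempotent $e\in L$ becomes a sum of $r=\dim_FeL$ diagonal matrix units. Hence
$\s|_{eAe}$ becomes the involution $*$ on $\matr r(H)$, which has the type of
$\s$, and $\dim_FeA=\frac r4\dim_FA$. For primitive $e$, the dimension of $eA$
over the field $eL$ is therefore independent of $e$. So $A$ is free over $L$.
\end{proof}

\begin{lem}\label{L:BB}
For every invertible $B\in\matr2(H)$, the matrices $BB^*$ and $B^*B$ are
conjugate, and $\diag(BB^*,B^*B)$ is a root of a quadratic polynomial over
$\Om$.
\end{lem}
\begin{proof}
We have $B^*B=B^{-1}(BB^*)B$. Moreover $BB^*=\sblk\lambda h{\ovl h}\mu$ with
$\lambda,\mu\in\Om$ and $h\in H$, and this is a root of
$(X-\lambda)(X-\mu)-h\ovl h$.
\end{proof}

\begin{lem}[Gram--Schmidt]\label{L:GS}
There is a Zariski-open set $U_0\subseteq\matr4(H)$, containing all invertible
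diagonal matrices with entries in $\Om$, whose elements all have the form $ut$
with $u^*u=1$ and $t$ upper triangular with diagonal entries in $\Om^\times$.
\end{lem}
\begin{proof}
Given a matrix with columns $g_1,\dots,g_4$, define successively
\[
v_k=g_k-\sum_{i<k}v_i\,(v_i^*v_i)^{-1}\,v_i^*g_k .
\]
Each $v_k^*v_k$ lies in $\Om$. Let $U_0$ be the open set on which these four
scalars are successively nonzero. On $U_0$ we have $v_i^*v_k=0$ for $i\neq k$,
and we take for $u$ the matrix with columns $v_k/\sqrt{v_k^*v_k}$.
\end{proof}

Each of our three generators will be obtained from the next lemma.

\begin{lem}\label{L:dense}
Assume that $F$ is infinite. Let $L\subseteq A$ be an \'etale subalgebra, $W$ a
finite-dimensional $F$-vector space, $U\subseteq W_\Om$ a Zariski-open set, and
$\vf\colon U\to A_\Om$ a regular map with $\vf(U\cap W)\subseteq A$. Suppose
that
\begin{enumerate}[$(i)$]
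\item every value of $\vf$ commutes with $L$ and is a root of a quadratic
polynomial over $\Om$;
\item some value $z_0$ of $\vf$ is a root of a separable quadratic polynomial
over $\Om$ and satisfies $\dim_\Om L_\Om[z_0]=2\dim_FL$.
\end{enumerate}
Then there is $z\in\vf(U\cap W)$ such that $F[z]$ is quadratic \'etale and
$L[z]\simeq L\otimes_FF[z]$.
\end{lem}
\begin{proof}
Let $\ell_1,\dots,\ell_r$ be a basis of $L$. The points $\xi\in U$ for which the
$2r$ elements $\ell_i$, $\ell_i\vf(\xi)$ are linearly independent form an open
set $U'$. On $U'$ we have $\vf(\xi)^2=p(\xi)\vf(\xi)+q(\xi)$ with unique scalars
$p(\xi)$, $q(\xi)$, and these are regular functions of $\xi$ by Cramer's rule.
By $(ii)$, the open subset of $U'$ where $p^2+4q\neq0$ is nonempty. As $F$ is
infinite, it contains a point $\xi\in W$. Then $z=\vf(\xi)\in A$, so
$p(\xi),q(\xi)\in F$, and $z$ is as required.
\end{proof}

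\section{Quadratic subalgebras}\label{S:quad}

We first find an element of degree two in $A$, without asking that it be
symmetric or separable. We then derive from it an element with both properties.
In this section, $2\times2$ block matrices in $\matr4(H)$ have their blocks in
$\matr2(H)$.

\begin{lem}\label{L:w}
There exist $w\in A$ and $\alpha,\beta\in\Om$ such that, in any frame, $w$ is
conjugate in $A_\Om$ to $w_0=\sblk\alpha10\beta$.
\end{lem}
\begin{proof}
The algebra $A_\Om$ is a product of one or two copies of $\matr n(\Om)$, where
$n$ is the degree of $A$. It suffices to find $w,\alpha,\beta$ such that
\begin{equation}\label{E:half}
(w-\alpha)(w-\beta)=0\quad\text{and}\quad
w-\alpha\text{ has rank $n/2$ in each copy.}
\end{equation}
Indeed, these conditions determine the Jordan form, whether or not
$\alpha=\beta$, and $w_0$ satisfies them. If the simple components of $A$ are
not division algebras, then $A\simeq\matr2(A')$ for some $F$-algebra $A'$,
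because $n$ is a power of $2$. In this case we take $w=\sblk0100$ and
$\alpha=\beta=0$.

Assume now that the simple components are division algebras. Then $A$ has no
nonzero nilpotent elements, and all nonzero symmetric elements are invertible.
In the cases $(a)$ and $(b)$ let $J=\Symm(\s)$ and let $N$ be the restriction of
the reduced norm $\Nrd$ to $J$. In case~$(c)$ let $J=\{x+\s(x)\mid x\in A\}$ and
let $N$ be the Pfaffian norm, so that $N^2=\Nrd$ on $J$ and on its scalar
extensions. In all cases $N$ is a quartic form over $F$, and $\dim_FJ$ is $10$,
$16$ or $28$; see \cite[(2.6), (2.10), (2.16), (2.17)]{BOI}. For $s,m\in J$
write
\[
N(Xs-m)=\sum_{i=0}^4N_i(s,m)X^i,
\]
where $N_i$ is homogeneous of degree $i$ in $s$ and of degree $4-i$ in $m$.

Fix a plane $P\subseteq J$. The restriction of $N_1(s,\cdot)$ to $P$ is a binary
cubic form, whose four coefficients are linear in $s$. Since $\dim_FJ-4>2$, they
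all vanish for some $s\in J\setminus P$. For this $s$, the linear form
$N_3(s,\cdot)$ vanishes at some nonzero $m\in P$. Thus $f(X)=N(Xs-m)$ is a
polynomial in $X^2$, and it has degree $4$ as $N(s)\neq0$.

Put $a=s^{-1}m$, and note that $a\notin F$. The reduced characteristic
polynomial of $a$ is $\Nrd(s)^{-1}\Nrd(Xs-m)$, a nonzero scalar multiple of $f$
or of $f^2$. Hence $f(a)$ is nilpotent, so $f(a)=0$. Put $w=a$ if $a^2\in F$ and
$w=a^2$ otherwise. Then $w\notin F$, and $w$ is a root of a polynomial
$q=(X-\alpha)(X-\beta)\in F[X]$ with $\alpha,\beta\in\Om$.

It remains to check the rank. The involution $x\mapsto s^{-1}\s(x)s$ fixes $a$,
hence $w$. It agrees with $\s$ on the centre, and it exchanges the simple
components of $A$ if there are two. So if $w$ were central in one component, it
would be central and symmetric in $A$, contrary to $w\notin F$. Therefore, in a
component $D$ with centre $Z$, the element $w$ generates over $Z$ a field
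isomorphic to $Z[X]/(q)$. For each $F$-embedding $Z\to\Om$, the algebra
$D\otimes_Z\Om\simeq\matr n(\Om)$ is then a free left module over $\Om[X]/(q)$,
with $X$ acting as $w$. Multiplication by $X-\alpha$ has rank $1$ on the
two-dimensional space $\Om[X]/(q)$. This gives \eqref{E:half}.
\end{proof}

From now on we fix $\rho\in\Om$ with $\rho^2\neq0,1$.

\begin{prop}\label{P:quad}
Assume that $F$ is infinite. There exist a quadratic \'etale subalgebra
$K\subseteq\Symm(\s)$ and a frame in which
$K_\Om=\{\diag(\lambda,\lambda,\mu,\mu)\mid\lambda,\mu\in\Om\}$.
\end{prop}
\begin{proof}
Choose any frame, take $w$ and $w_0$ from Lemma~\ref{L:w}, and let
$g_0\in A_\Om^\times$ satisfy $g_0wg_0^{-1}=w_0$. For $g\in A_\Om^\times$ set
\[
\vf(g)=\bigl(gwg^{-1}-(gwg^{-1})^*\bigr)^2 .
\]
This element is symmetric, and it lies in $A$ if $g$ does. With $U_0$ as in
Lemma~\ref{L:GS}, let $U$ be the open set of those $g\in U_0g_0$ for which
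$\vf(g)$ is invertible.

Let $g\in U$ and write $g=utg_0$ as in Lemma~\ref{L:GS}. As $t$ is upper
triangular, $tw_0t^{-1}=\sblk\alpha B0\beta$ for some $B\in\matr2(H)$. Since
$u^*=u^{-1}$, we obtain
\begin{equation}\label{E:z}
u^{-1}\vf(g)u=\blk0B{-B^*}0^2=-\blk{BB^*}00{B^*B}.
\end{equation}
So $B$ is invertible, and $\vf(g)$ is a root of a quadratic polynomial by
Lemma~\ref{L:BB}. The point $g=\diag(1,\rho,1,1)g_0$ lies in $U$ and gives
$\vf(g)=-\diag(1,\rho^2,1,\rho^2)$. By Lemma~\ref{L:dense}, with $L=F$ and
$W=A$, there is $g\in U\cap A$ such that $z=\vf(g)$ generates a quadratic
\'etale algebra $K\subseteq\Symm(\s)$.

For this $g$, write \eqref{E:z} as $u^{-1}zu=\diag(S,S')$. The blocks $S$ and
$S'$ are conjugate, so both have the same minimal polynomial as $z$, say
$(X-\lambda)(X-\mu)$ with $\lambda\neq\mu$. Hence
$u\,\diag(\Om[S],\Om[S'])\,u^{-1}$ is an algebra of symmetric elements
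isomorphic to $\Om^4$. For a suitable numbering $e_1,\dots,e_4$ of its primitive
idempotents we have $z=\lambda(e_1+e_2)+\mu(e_3+e_4)$. Lemma~\ref{L:frame} now
provides the required frame.
\end{proof}

\section{Biquadratic and triquadratic subalgebras}\label{S:four}

We can now construct the other two generators. For a subalgebra $L\subseteq A$
and an $F$-automorphism $\gamma$ of $L$, put
\[
W(\gamma)=\{x\in\Symm(\s)\mid x\ell=\gamma(\ell)x\text{ for all }\ell\in L\}.
\]
The conditions are linear, so $W(\gamma)_\Om$ is defined in $A_\Om$ by the same
conditions.

The first theorem is \cite[Theorem~7.4]{BGBT}.

\begin{thm}\label{T:bi}
Every $F$-algebra with involution $(A,\s)$ of capacity four has a neat
biquadratic subalgebra.
\end{thm}
\begin{proof}
By Corollary~\ref{C:neat}, any biquadratic subalgebra contained in $\Symm(\s)$
will do. If $F$ is finite, then Lemma~\ref{L:split} provides one. Assume that
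$F$ is infinite, take $K$ and the frame from Proposition~\ref{P:quad}, and let
$\gamma$ be the nontrivial automorphism of $K$. The elements of $W(\gamma)_\Om$
are the matrices
\[
x=\blk0B{B^*}0\quad\text{with }B\in\matr2(H),\qquad\text{and}\qquad
x^2=\blk{BB^*}00{B^*B}.
\]
Thus $x^2$ commutes with $K$. If $x$ is invertible, then $x^2$ is a root of a
quadratic polynomial by Lemma~\ref{L:BB}. For $B=\diag(1,\rho)$ we get
$x^2=\diag(1,\rho^2,1,\rho^2)$, and $K_\Om[x^2]$ has dimension~$4$. Apply
Lemma~\ref{L:dense} to the map $x\mapsto x^2$ on the invertible elements of
$W(\gamma)_\Om$. It yields $x\in W(\gamma)$ such that
$K[x^2]\subseteq\Symm(\s)$ is biquadratic.
\end{proof}

The second theorem is \cite[Theorem~7.6]{BGBT}.

\begin{thm}\label{T:tri}
Let $\s$ be a symplectic involution on a central simple $F$-algebra $A$ of
degree~$8$. Then $A$ has a $\s$-stable triquadratic subalgebra, and it can be
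chosen to contain any given neat biquadratic subalgebra $L$.
\end{thm}
\begin{proof}
Such an $L$ exists by Theorem~\ref{T:bi}, so we may suppose it given. Write
$L=K_1\otimes_FK_2$ with $K_1,K_2$ quadratic \'etale, and let $\gamma_i$ be the
automorphism of $L$ that is nontrivial on $K_i$ and trivial on the other factor.
Number the primitive idempotents of $L_\Om$ so that $\gamma_1$ acts on them as
$(12)(34)$ and $\gamma_2$ as $(23)(14)$. By Lemma~\ref{L:frame} we may identify
them with the diagonal matrix units of $\matr4(H)$, where $H=\matr2(\Om)$.

Assume first that $F$ is infinite. The elements of $W(\gamma_1)_\Om$ and of
$W(\gamma_2)_\Om$ are the matrices
\[
x=\begin{pmatrix}0&a&0&0\\ \ovl a&0&0&0\\0&0&0&c\\0&0&\ovl c&0\end{pmatrix}
\qquad\text{and}\qquad
y=\begin{pmatrix}0&0&0&\ovl d\\0&0&b&0\\0&\ovl b&0&0\\d&0&0&0\end{pmatrix}
\]
with $a,b,c,d\in H$. Multiplying out gives
\[
z=(xy)^2=\diag\bigl(abcd,\ \ovl{bcda},\ cdab,\ \ovl{dabc}\bigr).
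\]
The four entries have the same trace $\tau\in\Om$ and the same determinant
$\delta\in\Om$. Hence $z$ commutes with $L$, and
\[
z^2-\tau z+\delta=0,\qquad z+z^*=\tau .
\]
For $a=\diag(1,0)$ and $b=c=d=1$, the element $z=\diag(a,\ovl a,a,\ovl a)$ is
idempotent and $L_\Om[z]$ has dimension~$8$. Apply Lemma~\ref{L:dense} to the
map $(x,y)\mapsto(xy)^2$ on the whole of $W(\gamma_1)_\Om\times
W(\gamma_2)_\Om$. It yields a value $z\in A$ such that $L[z]$ is triquadratic.
Since $z+\s(z)\in A\cap\Om=F$, this algebra is stable under $\s$.

Assume now that $F$ is finite, and let $C$ be the centraliser of $L$ in $A$.
Then $C_\Om=H^4$ consists of the diagonal matrices, so $C$ is a product of
quaternion algebras over the simple factors of $L$. These factors are finite
fields, whence $C\simeq\matr2(L)$ as $L$-algebras. Let $z\in C$ correspond to
$\diag(1,0)$. Then $L[z]\simeq L\otimes_F(F\times F)$ is triquadratic. The four
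diagonal entries of $z$ in $H$ have trace $1$, so $\s(z)=1-z$ and $L[z]$ is
stable under $\s$.
\end{proof}

We close with the consequence for algebras with no prescribed involution
\cite[Corollary~7.7]{BGBT}.

\begin{cor}[Albert, Rowen]\label{C:AR}
Every central simple $F$-algebra $A$ of degree dividing $8$ and of exponent at
most $2$ has a maximal commutative subalgebra that is a tensor product of
quadratic \'etale $F$-algebras. In particular, a division algebra of degree $8$
and exponent $2$ has a maximal subfield that is Galois over the centre with
group $(\mathbb Z/2\mathbb Z)^3$.
\end{cor}
\begin{proof}
An \'etale subalgebra of dimension $\deg A$ is maximal commutative, as it
becomes the algebra of diagonal matrices over $\Om$. Degree~$1$ is trivial, and
every quaternion algebra contains a quadratic \'etale subalgebra. A central
simple algebra of even degree and exponent at most $2$ carries both orthogonal
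and symplectic involutions \cite[(3.1), (2.8)]{BOI}. So Theorem~\ref{T:bi}
settles degree~$4$ and Theorem~\ref{T:tri} settles degree~$8$.
\end{proof}

\end{document}
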